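# Sharp Scaling Laws at the Critical "Dimension" of a Shell Model for Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy flux of the GOY shell model reverses when its coupling parameter $\delta$ passes through 1. We determine how far energy can be carried forward at a distance $\epsilon=1-\delta$ from this point. Consider any solution, however intermittent, that dissipates power $P$ beyond the forcing scale at viscosity $\nu$. We prove that its mean dissipative cut-off is at most of order $(\epsilon P/\nu^3)^{1/4}$, and that its velocity on the dissipating shells is at least of order $(\nu P/\epsilon)^{1/4}$. Both laws are attained by static cascades, uniformly for $0<\epsilon\le 1/2$. They are also attained by periodically driven solutions with an arbitrarily long thermal plateau. As $\nu\to0$, the largest flux that a given Kolmogorov amplitude can support vanishes exactly like $\epsilon^{1/2}$.

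---

Energy flows to small scales in three-dimensional turbulence and to large scales in two dimensions. Fournier and Frisch [1] located an intermediate dimension at which the direction changes, and Bell and Nelkin [2] found a similar reversal in a cascade model. In Yakhot's mean-field theory [3] the velocity amplitude diverges like $(d-d_c)^{-1/6}$ at this dimension. Giuliani, Jensen and Yakhot [4] studied the transition in the GOY model [5], where it occurs at $\epsilon=0$. Their simulations show a Kolmogorov-like range followed by a flat, thermal part of the spectrum. The plateau grows like $\epsilon^{-\alpha_{pl}}$ and ends at a cut-off $k_d\sim\epsilon^{\alpha_d}$, with fitted values $\alpha_{pl}\simeq0.28$ and $\alpha_d\simeq0.3$. A phenomenological estimate for the Navier–Stokes equations, given in a note of Ref. [4], has the cut-off exponent $1/4$.

Later studies have treated equilibrium and cascade regimes on the two-dimensional side [6], and cascade reversal in a different, stochastic model [7]. The rigorous upper bounds on dissipation, velocity derivatives and attractor dimension [8,9] show no depletion as $\epsilon\to0$. The closest rigorous result is due to Constantin, Levant and Titi [10]. For the related Sabra model they showed that the single-shell state is linearly stable at $\epsilon=0$, and otherwise unstable at small viscosity. To our knowledge, no critical exponent of the developed cascade has been derived from the equations.

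In this Letter we prove three statements. The first bounds the cut-off and the amplitudes of every solution, and implies $\alpha_d,\alpha_{pl}\ge1/4$. The second constructs cascades that attain these bounds all the way from three dimensions to the critical point. The third shows that the bounds remain sharp among spectra with a thermal plateau. No closure or numerical input is used.

The shells have wave numbers $k_n=2^nk_0$, $n\ge1$. After a factor $i$ is absorbed into the complex amplitudes, the GOY equations read

$$
\dot u_n+\nu k_n^2u_n=\big(-k_nu_{n+1}u_{n+2}+\delta k_{n-1}u_{n-1}u_{n+1}+\epsilon k_{n-2}u_{n-2}u_{n-1}\big)^*+f_n, \tag{1}
$$

with $u_0=u_{-1}=0$ and $\epsilon=1-\delta$. The force vanishes for $n>n_f$ and is otherwise arbitrary. We write $k_f=k_{n_f}$. The nonlinear terms conserve the energy and $\sum_n(-\epsilon)^{-n}|u_n|^2$. The latter is the helicity at $\epsilon=1/2$ (3d) and the enstrophy at $\epsilon=-1/4$ (2d). Unless stated otherwise, $0<\epsilon\le1/2$.

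By a solution we mean one for which $\sum_nk_n^s|u_n|^2$ is bounded in time for every $s$. This is the standard regularity for bounded forces [8,9], and for a truncated model it only requires bounded energy. Brackets denote long-time averages, with a Banach limit if necessary. The derivative of a bounded function then averages to zero.

Define the shell dissipation, the triad transfer and the flux by

$$
D_n=\nu k_n^2|u_n|^2,\qquad T_n=k_n\,{\rm Re}(u_nu_{n+1}u_{n+2}),\qquad \Pi_n=T_n+\epsilon T_{n-1}.
$$

For $n>n_f$,

$$
\frac12\frac{d}{dt}|u_n|^2+D_n=-T_n+\delta T_{n-1}+\epsilon T_{n-2}=\Pi_{n-1}-\Pi_n. \tag{2}
$$

The mean dissipation is $P=\sum_n\langle D_n\rangle$. We use the local Reynolds numbers $r_n$ and two abbreviations,

$$
r_n=\frac{|u_n|}{\nu k_n},\qquad \gamma_n=\nu k_n^2,\qquad G_n=\nu^3k_n^4, \tag{3}
$$

so that $D_n=G_nr_n^2$. In the spirit of Ref. [11], the cut-off $k_d(t)$ is the largest $k_n>k_f$ with $r_n(t)\ge1$, or $k_f$ if there is none. The identity $D_n=G_nr_n^2$ immediately gives Kolmogorov's bound $\langle k_d^4\rangle\le k_f^4+P/\nu^3$. Near the critical point the correct scales are instead

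$$
k_*=(\epsilon P/\nu^3)^{1/4},\qquad u_*=(\nu P/\epsilon)^{1/4}. \tag{4}
$$

**(I)** *Every solution satisfies*

$$
\langle k_d^4\rangle\le k_f^4+3k_*^4. \tag{5}
$$

*If a set $S$ of shells above $n_f$ accounts for at least three quarters of $P$, then*

$$
\sum_{n\in S}\langle|u_n|^4\rangle\ge\frac{u_*^4}{16},\qquad
\Big\langle\sup_{n\in S}k_n|u_n|^3\Big\rangle\ge\frac{P}{18\sqrt\epsilon}. \tag{6}
$$

*If $m>n_f$ and $\max_{n\ge m}r_n\ge R>0$ at all times, then*

$$
k_m^4\le\tfrac14(1+5/R)\,k_*^4. \tag{7}
$$

The derivation uses the second invariant with its alternating signs removed. This quantity is not conserved, but its growth rate carries a factor $\sqrt\epsilon$. Fix $m>n_f$, multiply (2) by $\epsilon^{m-n}$ and sum over $n\ge m$:

$$
\sum_{n\ge m}\epsilon^{m-n}\Big(\frac12\frac{d}{dt}|u_n|^2+D_n\Big)
=\epsilon T_{m-2}+(1+\delta)T_{m-1}+2\delta\sum_{n>m}\epsilon^{m-n}T_{n-1}. \tag{8}
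$$

For $n\ge m$ put

$$
y_n=\frac{\epsilon^{(m-n)/2}|u_n|}{\nu k_m},\qquad Z_m=\sum_{n\ge m}y_n^2,\qquad b_n=\Big(\frac{\epsilon D_{n-1}}{\nu}\Big)^{1/2}.
$$

Note that $y_n\ge r_n$. From $|T_n|\le k_n|u_nu_{n+1}u_{n+2}|$ we have

$$
\epsilon^{m-n}|T_{n-1}|\le\nu\gamma_mb_ny_ny_{n+1},\qquad |T_{m-2}|\le2\sqrt{D_{m-2}D_{m-1}}\;y_m.
$$

Dividing (8) by $\nu\gamma_m$ therefore gives

$$
\frac12\dot Z_m\le-\sum_{n\ge m}\gamma_ny_n^2+2\sum_{n\ge m}b_ny_ny_{n+1}
+\frac{\epsilon(D_{m-2}+D_{m-1})}{\nu\gamma_m}\sqrt{Z_m}. \tag{9}
$$

We now use $2b_ny_ny_{n+1}\le(\gamma_{n+1}-\gamma_m)y_{n+1}^2+b_n^2y_n^2/(\gamma_{n+1}-\gamma_m)$. The two sums in (9) are then together at most

$$
Z_m\Big(-\gamma_m+\frac{\epsilon}{\nu\gamma_m}\sum_{j\ge1}\frac{D_{m+j-2}}{4^j-1}\Big).
$$

This growth rate is linear in the dissipation, so its average does not depend on the degree of intermittency.

Take any $\sigma>0$, multiply (9) by $\nu\gamma_m/(\sigma^2+Z_m)$ and average. (Dividing before averaging is a device of Ref. [12].) The left side is proportional to the derivative of $\ln(\sigma^2+Z_m)$ and drops out, leaving

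$$
G_m\Big\langle\frac{Z_m}{\sigma^2+Z_m}\Big\rangle\le
\epsilon\sum_{j\ge1}\frac{\langle D_{m+j-2}\rangle}{4^j-1}+\frac{\epsilon}{2\sigma}\langle D_{m-2}+D_{m-1}\rangle.
$$

Since $\sum_{j\ge1}(4^j-1)^{-1}\le\frac13+\frac4{45}<\frac37$, summation over $m$ yields

$$
\sum_{m>n_f}G_m\Big\langle\frac{Z_m}{\sigma^2+Z_m}\Big\rangle\le\Big(\frac37+\frac1\sigma\Big)\epsilon P. \tag{10}
$$

To obtain (5), write $k_d^4=k_f^4+\frac{15}{16}\sum_{m>n_f}k_m^4\,\mathbf 1_{\{k_d\ge k_m\}}$. Whenever $k_d\ge k_m$ we have $Z_m\ge1$. Thus (10) with $\sigma=1$ gives (5), with the constant $\frac{15}{16}\cdot2\cdot\frac{10}7<3$.

To obtain (6), take $\sigma=1/(2\sqrt\epsilon)$ and use $Z_m\ge r_m^2$ in (10):

$$
\sum_{n>n_f}\Big\langle\frac{\sigma^2D_n}{\sigma^2+r_n^2}\Big\rangle\le\Big(\frac3{28}+\frac{\sqrt\epsilon}2\Big)P\le\frac P2.
$$

Subtracting this from $\sum_{n\in S}\langle D_n\rangle\ge3P/4$, we find

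$$
\sum_{n\in S}\Big\langle\frac{G_nr_n^4}{\sigma^2+r_n^2}\Big\rangle\ge\frac P4. \tag{11}
$$

A fixed part of the dissipation must therefore occur at local Reynolds numbers of order $\epsilon^{-1/2}$ or larger. Since $G_nr_n^4=|u_n|^4/\nu$, Eq. (11) implies the first inequality in (6).

For the second, let $A^3=\sup_{n\in S}k_n|u_n|^3=\sup_{n\in S}G_nr_n^3$ and $z_n=AG_n^{-1/3}$. Then $r_n\le z_n$ on $S$, and the expression averaged in (11) is at most $(A^3/\sigma)/[2\cosh\ln(z_n/\sigma)]$. The numbers $\ln z_n$ have spacing $\frac43\ln2$. A unimodal function summed over a grid is at most its maximum plus its integral divided by the spacing. Hence

$$
\frac P4\le\Big(\frac12+\frac{3\pi}{8\ln2}\Big)\frac{\langle A^3\rangle}\sigma\le4.4\sqrt\epsilon\,\langle A^3\rangle,
$$

which proves (6).

To obtain (7), split $Z_m=Y_0^2+Y_1^2$ into the terms with even and odd $n-m$, and put $b^2=\sum_{n\ge m} b_n^2$. By the Cauchy–Schwarz inequality, the two sums in (9) are together at most

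$$
-\gamma_mY_0^2-4\gamma_mY_1^2+2bY_0Y_1\le\omega Z_m.
$$

Here $\omega$ is the larger root of $(\omega+\gamma_m)(\omega+4\gamma_m)=b^2$, so $5\gamma_m\omega\le b^2-4\gamma_m^2$. Multiply (9) by $5\nu\gamma_m/Z_m$, use $Z_m\ge R^2$, and average. The result is $0\le\epsilon P-4G_m+5\epsilon P/R$, which is (7).

This completes the proof of (I). We used only the balance (2) and the bound on $|T_n|$. The statement therefore also covers the truncated model simulated in Ref. [4], and the Sabra model in the corresponding normalization.

We next show that the powers of $\epsilon$ in (I) are attained. Static GOY cascades and their period-three modulation have been studied numerically and asymptotically in Ref. [13], and those of the simpler dyadic model rigorously in Ref. [14]. Here we need existence together with estimates that are uniform in both $\nu$ and $\epsilon$. Below, $c$ and $C$ denote positive absolute constants.

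**(II)** *Let $n_f=1$ and $P>P_c=64\nu^3k_1^4/(\delta\epsilon)$. There is a real static solution with dissipation $P$, driven by $f_1=P/u_1$, for which*

$$
k_*/18\le k_d\le4k_*/3. \tag{12}
$$

*It satisfies $k_n|u_n|^3\le CP/\sqrt\epsilon$ for all $n$. For $k_n\le k_*/18$,*

$$
c\,\epsilon^{-1/6}(P/k_n)^{1/3}\le\max(|u_n|,|u_{n+1}|,|u_{n+2}|)\le C\,\epsilon^{-1/6}(P/k_n)^{1/3}. \tag{13}
$$

We first construct a solution with all $T_n>0$. In the real variables $x_n=u_n/(\nu k_n)$ the unforced static equations are

$$
x_n=-8x_{n+1}x_{n+2}+\frac\delta2x_{n-1}x_{n+1}+\frac\epsilon{32}x_{n-2}x_{n-1},\qquad n\ge2. \tag{14}
$$

Regard $\lambda=x_1$ as a parameter, and give $x=(x_2,x_3,\dots)$ the norm $\sup_n8^n|x_n|$. Then (14) reads $x=\lambda\Lambda x+H(x)$, with $\Lambda x=(\delta x_3/2,\ \epsilon x_2/32,\ 0,\dots)$. The quadratic map $H$ is compact, because $|H_n(x)|\le C\,64^{-n}\|x\|^2$. The characteristic values of $\Lambda$ are $\pm\lambda_c$, where $\lambda_c=8/\sqrt{\delta\epsilon}$, and both are algebraically simple.

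Rabinowitz's theorem [15] applies to such equations when $\Lambda$ and $H$ are compact and $H(x)=o(\|x\|)$. It concerns the closure of the set of solutions with $x\ne0$. This closure has a connected component $\mathcal C$ through $(\lambda_c,0)$ that is either unbounded or contains the trivial solution at another characteristic value, here $(-\lambda_c,0)$.

No solution with $x\neq0$ has a vanishing amplitude. Indeed, summing (2) gives

$$
\Pi_n=\sum_{j>n}D_j,\qquad n\ge1. \tag{15}
$$

If $x_n=0$ for some $n\ge1$, then $\Pi_n=0$ and all later amplitudes vanish. Let $x_l$, $l\ge2$, be the last nonzero one. Equation (14) at $l+1$ forces $x_{l-1}=0$, and hence $x_l=0$, a contradiction. In particular $\lambda\ne0$ on $\mathcal C$. It follows that $\mathcal C$ is unbounded and that $(\lambda_c,0)$ is its only trivial point.

To fix the signs, put $\mu_n=\sup_{j\ge n}|x_j|$ and consider a nontrivial solution with $\mu_2<1/9$. Equation (14) gives $\mu_n\le9\mu_2\mu_{n-1}<\mu_{n-1}$ for $n\ge4$. Hence $|x_{n+1}|<|x_n|$ for $n\ge3$, and

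$$
\Big|x_n-\frac\epsilon{32}x_{n-2}x_{n-1}\Big|\le9\mu_2|x_{n+1}|<|x_n|,\qquad n\ge3.
$$

Thus all $T_n$, $n\ge1$, are positive at nontrivial points near $(\lambda_c,0)$. For each $n$, the part of $\mathcal C$ where $T_n<0$ is therefore open, closed and proper, so it is empty.

The function $P=\sum_{n\ge1}G_nx_n^2$ is continuous on $\mathcal C$ and equals $P_c$ at $(\lambda_c,0)$. If it were bounded, we would have $x_n=O(4^{-n})$ uniformly on $\mathcal C$. Equation (14) would then give $x_n=O(16^{-n})$, making $\mathcal C$ bounded. So every $P>P_c$ occurs. The equation for the first shell holds with $f_1u_1=D_1+\Pi_1=P$.

We now estimate any static solution with all $T_n>0$. Let $q_n=T_{n+1}/T_n=2u_{n+3}/u_n$. The definitions and (2) give, for $n\ge1$,

$$
D_{n+3}=16q_n^2D_n,\qquad D_{n+1}=(\delta-q_n)T_n+\epsilon T_{n-1},\qquad r_n^2=\frac{64\,T_n^2}{D_{n+1}D_{n+2}}. \tag{16}
$$

Since the $D_n$ are summable, there is a first index $L$ with $q_L\le1/3$. This inequality persists. If $q_n\le1/3$, then $D_{n+1}\ge T_n/6$, and by (15)

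$$
\tfrac83q_{n+1}^2T_n\le D_{n+4}\le\Pi_{n+2}\le\tfrac13\big(q_{n+1}+\tfrac12\big)T_n.
$$

This forces $q_{n+1}<1/3$. For all $n\ge L$ we therefore have $D_{n+1}\ge T_n/6$ and $D_{n+2}\ge\epsilon T_n$, so that

$$
r_n^2\le384/\epsilon,\qquad n\ge L. \tag{17}
$$

In the other direction, $T_{L-1}\le3T_L$ gives $D_{L+1}\le2T_L$, and also $D_{L+2}\le T_L$. Hence $r_L^2\ge32$ and $k_d\ge k_L$.

For $n<L$ we have $D_n\le\frac9{16}D_{n+3}$. Moreover $\Pi_{L+1}\le\frac56T_L\le5D_{L+1}$. Therefore

$$
P\le\frac{16}7\sum_{n\ge L}D_n\le\frac{16}7(D_L+6D_{L+1})\le\frac{16\cdot97\cdot384}{7}\,\frac{G_L}\epsilon<18^4\,\frac{G_L}\epsilon. \tag{18}
$$

Thus $k_L>k_*/18$, which is the lower bound in (12). The upper bound follows from (5), since $P>P_c$ implies $k_1^4<k_*^4/64$.

It remains to estimate $a_n=k_n|u_n|^3=D_nr_n=D_n^{3/2}G_n^{-1/2}$. By (17), $a_n\le20P/\sqrt\epsilon$ for $n\ge L$. By (18), $\max(D_L,D_{L+1})\ge P/16$, while (12) gives $G_{L+1}\le C\epsilon P$. Hence $\max(a_L,a_{L+1})\ge cP/\sqrt\epsilon$. Since $a_{n+3}=q_n^3a_n$, both bounds propagate back to the forcing scale if $\sum_{n<L}|\ln q_n|\le C$.

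To check this last bound, suppose $L\ge2$. The differences $\Delta_n=T_{n+1}-T_n$ obey $\Delta_n=-D_{n+1}-\epsilon\Delta_{n-1}$, with $\Delta_0=T_1\le P$. Hence $\sum_{n\ge1}|\Delta_n|\le3P$. For $1\le n<L$, Eqs. (15) and (18) give $7P/16\le\Pi_n\le\frac52T_n$. Together with $T_L\ge T_{L-1}/3$, this shows that $T_n\ge7P/120$ for $1\le n\le L$. Consequently $\sum_{n<L}|\ln q_n|\le360/7$, and (II) is proved.

When $L\ge8$, the shells $n\ge L-6$ are unforced and carry at least the fraction $1-(9/16)^3>3/4$ of the dissipation. On these shells $\sum|u_n|^4\le C(P/\sqrt\epsilon)^{4/3}k_L^{-4/3}\le Cu_*^4$. Thus (5) and both inequalities in (6) are sharp up to absolute constants. The exponents $1/4$ and $-1/6$ in (12) and (13) are those suggested for the Navier–Stokes equations in Refs. [3,4].

We can now describe the passage to the two-dimensional side by an order parameter. Fix $P>0$ and define

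$$
\Phi(\delta)=\limsup_{\nu\to0}\ \sup\ \frac{P}{\langle\sup_nk_n|u_n|^3\rangle},
$$

where the supremum runs over all solutions driven on the first shell with mean dissipation $P$. This is the largest flux that a unit Kolmogorov amplitude can deliver to the viscosity. We find

$$
c\sqrt{1-\delta}\le\Phi(\delta)\le18\sqrt{1-\delta}\quad\big(\tfrac12\le\delta<1\big),\qquad\Phi(\delta)=0\quad(1\le\delta<2). \tag{19}
$$

Solutions with $\langle D_1\rangle>P/4$ do not contribute to $\Phi$, because $\langle|u_1|^2\rangle$ then diverges as $\nu\to0$. For $\delta<1$, Eq. (19) therefore follows from (6) and (II).

At $\delta=1$, repeat the derivation of (10) with weights $\theta^{m-n}$, where $0<\theta<1$. The right side of (8) becomes $T_{m-1}+(1-\theta)\sum_{n>m}\theta^{m-n}T_{n-1}$, so (10) holds with $\theta$ in place of $\epsilon$. Using $Z_m\ge r_m^2$ and letting $\theta\to0$, we get $\langle D_m\rangle=0$ for all $m>n_f$.

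For $1<\delta<2$ the conclusion is classical (see Ref. [10]). The two invariants give $\sum_{n\ge2}(|\epsilon|^{1-n}-1)\langle D_n\rangle=0$, so again only the first shell dissipates.

Measured in this way, the transition is continuous, with exponent $1/2$. The inviscid equations give no sign of this. For every $\epsilon$ they admit $u_n\propto k_n^{-1/3}$ away from the boundary, with $\Pi_n=(1+\epsilon)k_nu_n^3$. The factor $\sqrt\epsilon$ comes from the dissipation range and survives the limit $\nu\to0$.

Finally we consider the plateau. The static solutions have none, so a flat spectrum with Gaussian statistics might conceivably obey a stronger restriction than (I). It does not.

**(III)** *Fix $N\ge3$, numbers $U,\Theta>0$, a tolerance, and finitely many continuous functions $F(u_1,\dots,u_{N-1})$ of polynomial growth. Let $\nu=\sqrt\epsilon\,U/(8k_N)$. For all sufficiently small $\epsilon$ there are a smooth periodic force on the first shell and a real periodic solution of (1) with the following properties. Each $\langle F\rangle$ agrees, within the tolerance, with its value for independent centered Gaussians of variance $\Theta$. At all times $k_d=k_{N+1}$. As $\epsilon\to0$, $u_N\to U$ and $\epsilon^{1/4}r_{N+1}\to4$ uniformly in time.*

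Put $\eta=\epsilon^{1/4}$, $\kappa=k_N$, $w=(u_1,\dots,u_{N-1})$, and $u_{N+j}=\eta^{2j-1}p_j$ for $j\ge1$. With $e_1$ the first unit vector, Eq. (1) becomes

$$
\begin{aligned}
\dot w&=B(w;u_N)+f_1e_1+O(\eta),\\
\dot u_N&=\eta\,\big[\tfrac12\kappa\,u_{N-1}p_1+O(\eta)\big],\\
\dot p_1&=\eta^2\kappa\,\big[-\tfrac12Up_1+u_Np_2+O(\eta)\big],\\
\dot p_2&=\eta^2\kappa\,\big[-2Up_2+u_Np_1+O(\eta)\big],\\
\dot p_j&=\eta^2\kappa\,\big[-\tfrac18\,4^jUp_j+2^j\eta\,s_j\big],\qquad j\ge3.
\end{aligned} \tag{20}
$$

Here $B_n=u_{n+1}(k_{n-1}u_{n-1}-k_nu_{n+2})$, evaluated with $u_{N+1}=0$. Each $O(\eta)$ is $\eta$ times a polynomial in $\eta$ and finitely many variables, and

$$
s_j=-\eta^{2j+2}p_{j+1}p_{j+2}+\tfrac\delta2\eta^{2j-4}p_{j-1}p_{j+1}+\tfrac14\eta^{2j-6}p_{j-2}p_{j-1}.
$$

We first construct a periodic orbit of the limiting system $\dot w=B(w;U)+f_1e_1$, and then continue it to $\eta>0$. The unforced flow $\varphi_t$ of this system preserves volume and $|w|^2$, and hence the Gaussian measure.

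The limiting system is locally controllable on any time interval where no component of $w$ vanishes. Its Jacobian is zero below the first subdiagonal, whose entries $k_{n-1}u_{n+1}$ are nonzero. Suppose that a solution $\psi$ of the adjoint linearized equation annihilates the effect of every smooth variation of $f_1$ supported in the interval. Then $\psi_1\equiv0$ there, and the adjoint equations give successively $\psi_2\equiv0$, $\psi_3\equiv0$, and so on. The map from the force to the final state thus has a surjective differential. The same holds if we append a last variable $\xi$ with $\dot\xi=u_{N-1}$, since the Jacobian keeps its form.

Recurrence makes the control global, by an argument going back to Lobry [16]. Let $\Omega$ be the set of points whose unforced orbit has no identically vanishing component. By analyticity, the components along such an orbit vanish only at isolated times, so $\Omega$ is open and invariant. Its complement lies in the union of the sets $\{u_n=B_n=0\}$. These have codimension at least two, because $B_n$ is a nonzero polynomial independent of $u_n$. Hence $\Omega$ is connected and has full measure.

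By the implicit function theorem, each point of $\Omega$ has a neighborhood $V$ with the following property. In unit time, and with uniformly bounded force, one can steer from any point of $V$ to any point of $\varphi_1(V)$, and from any point of $\varphi_{-1}(V)$ to any point of $V$. Poincaré recurrence provides $w'\in V$ and $s>2$ with $\varphi_s(w')\in V$. Any two points of $V$ can then be joined through the unforced arc from $\varphi_1(w')$ to $\varphi_{s-1}(w')$. Chaining finitely many neighborhoods, we can join any two points of a compact set $K\subset\Omega$. The duration, force and amplitude of the joining path have bounds that depend only on $K$.

Let $J$ reverse the signs of all $u_n$ with $n\not\equiv N\pmod 3$. It maps controlled orbits to controlled orbits and preserves the Gaussian measure. Add the functions $F\circ J$ to the given list, and choose $K=JK$ with measure at least $1-\zeta$.

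For a duration $\ell$, condition the Gaussian measure on $w\in K$ and $\varphi_\ell(w)\in K$. This event has probability at least $1-2\zeta$. By invariance and the Cauchy–Schwarz inequality, the conditional mean of $\ell^{-1}\int_0^\ell F(\varphi_tw)\,dt$ differs from the Gaussian mean of $F$ by $O(\sqrt\zeta)$, uniformly in $\ell$. By the law of large numbers, finitely many such arcs reproduce these conditional means as closely as we wish.

Join the arcs into one path from some $w^0\in K$ to $Jw^0$. The joining pieces change the averages by $O(1/\ell)$, however many arcs there are. Close the path with its image under $J$. Taking first $\zeta$ small and then $\ell$ large, we obtain a periodic orbit with the required statistics. Call its period $\tau$ and its force $f^0$. By construction, $\int_0^\tau u_{N-1}\,dt=0$.

To continue this orbit, fix $\tau$, $w(0)=w^0$ and $p_1(0)=U$. Put $f_1=f^0+\sum_{i=1}^N\chi_i\phi_i(t)$. By local controllability, we can choose smooth $\phi_i$ supported in $(0,\tau)$ so that $\chi\mapsto\big(w(\tau),\int_0^\tau u_{N-1}dt\big)$ has an invertible differential at $\chi=0$ in the limiting system. The unknowns are $\chi$, $u_N(0)$, $p_2(0)$, and the continuous functions $p_j(t)$, $j\ge3$, with norm $\sup_{j,t}|p_j(t)|$. Given these, the first four lines of (20) determine the other variables on $[0,\tau]$. We require

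$$
w(\tau)-w(0)=0,\qquad\frac{u_N(\tau)-u_N(0)}\eta=0,\qquad\frac{p_j(\tau)-p_j(0)}{\eta^2}=0\quad(j=1,2). \tag{21}
$$

For $j\ge3$ we require $p_j$ to equal the solution of the last line of (20), with $s_j$ treated as a source, that has equal values at $0$ and $\tau$. This solution depends linearly on $s_j$ and is bounded by $8\cdot2^{-j}\eta\sup_t|s_j|/U$.

The whole system is therefore a $C^1$ perturbation, of size $O(\eta)$, of the equations

$$
w(\tau)=w^0,\qquad\int_0^\tau u_{N-1}\,dt=0,\qquad u_Np_2=\tfrac12U^2,\qquad u_N=2p_2,\qquad p_j=0\quad(j\ge3).
$$

These are solved by $\chi=0$, $u_N=U$, $p_2=U/2$. Their differential at this point is block triangular with invertible diagonal blocks. The contraction mapping theorem gives a solution within $O(\eta)$ for all small $\eta>0$, and it extends to a periodic solution of (1). For this solution $r_{N+1}=4p_1/(U\eta)$ and $\sup_{j\ge2}r_{N+j}=O(\eta)$. This proves (III).

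Now include the squares $u_n^2$ among the functions $F$. As $\epsilon$ and then the tolerance tend to zero, $P/\nu\to\beta k_N^2U^2$, where $\beta=1+(1-4^{1-N})\Theta/(3U^2)$. Consequently

$$
\frac{k_d^4}{k_*^4}\to\frac1{4\beta},\qquad\frac{U^4}{u_*^4}\to\frac{64}\beta. \tag{22}
$$

For $\Theta=U^2$ the spectrum is flat over $N$ shells. For a long plateau, Eq. (22) becomes

$$
k_d\simeq\Big(\frac{3\epsilon P}{16\nu^3}\Big)^{1/4},\qquad U\simeq\Big(\frac{48\,\nu P}{\epsilon}\Big)^{1/4}. \tag{23}
$$

For $\Theta\ll U^2$ we have $\beta\to1$, while $r_{N+1}\to\infty$. The constant $1/4$ in (7) is therefore optimal. For large $R$, the highest wave number that can be kept permanently excited near the critical point is $k_*/\sqrt2$.

In summary, we have found the sharp limits on forward energy transfer near the critical point of the GOY model. Suppose that a family of states has $k_d\sim\epsilon^{\alpha_d}(P/\nu^3)^{1/4}\gg k_f$ as $\epsilon\to0$. Then $\alpha_d\ge1/4$. Suppose that it dissipates on a bounded number of shells at the end of a plateau, whose height, measured by fourth moments, is $\epsilon^{-\alpha_{pl}}(\nu P)^{1/4}$. Then $\alpha_{pl}\ge1/4$. Exact solutions attain both values, and the maximal flux at fixed Kolmogorov amplitude vanishes like $\epsilon^{1/2}$.

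The fitted exponents $0.3$ and $0.28$ of Ref. [4] lie slightly above these limits. We have not shown that the chaotic state of that simulation attains them. We make no claim of stability for the solutions in (II) and (III). In (III) the force is specially chosen, the admissible $\epsilon$ depends on $N$, and no Kolmogorov range precedes the plateau. Whether the exponents of the chaotic state tend to $1/4$ or stay strictly above it remains open.

---

[1] J. D. Fournier and U. Frisch, Phys. Rev. A **17**, 747 (1978).

[2] T. L. Bell and M. Nelkin, Phys. Fluids **20**, 345 (1977).

[3] V. Yakhot, Phys. Rev. E **63**, 026307 (2001).

[4] P. Giuliani, M. H. Jensen, and V. Yakhot, arXiv:nlin/0102009 (2001).

[5] E. B. Gledzer, Sov. Phys. Dokl. **18**, 216 (1973); M. Yamada and K. Ohkitani, J. Phys. Soc. Japan **56**, 4210 (1987).

[6] T. Gilbert, V. S. L'vov, A. Pomyalov, and I. Procaccia, Phys. Rev. Lett. **89**, 074501 (2002); R. Tom and S. S. Ray, arXiv:1801.00031.

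[7] A. A. Mailybaev, arXiv:2611.37306 (2026).

[8] P. Constantin, B. Levant, and E. S. Titi, Physica D **219**, 120 (2006), arXiv:physics/0511075.

[9] D. Vincenzi and J. D. Gibbon, Nonlinearity **34**, 5821 (2021), arXiv:2009.01583.

[10] P. Constantin, B. Levant, and E. S. Titi, J. Stat. Phys. **127**, 1173 (2007), arXiv:physics/0611004.

[11] A. Cheskidov and R. Shvydkoy, J. Math. Fluid Mech. **16**, 263 (2014); for dyadic models, M. Dai, M. Hoeller, Q. Peng, and X. Zhang, arXiv:2108.12913.

[12] C. Foias, C. Guillopé, and R. Temam, Comm. Partial Differential Equations **6**, 329 (1981).

[13] L. Biferale, A. Lambert, R. Lima, and G. Paladin, Physica D **80**, 105 (1995); N. Schörghofer, L. Kadanoff, and D. Lohse, Physica D **88**, 40 (1995); A. A. Mailybaev, arXiv:1504.00575.

[14] A. Cheskidov and S. Friedlander, Physica D **238**, 783 (2009), arXiv:0810.3718.

[15] P. H. Rabinowitz, J. Funct. Anal. **7**, 487 (1971), Theorem 1.3.

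[16] C. Lobry, SIAM J. Control **12**, 1 (1974).
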